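# The sandpile groups of the Hamming, Johnson and Grassmann graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sandpile group of every Hamming, Johnson and Grassmann graph, at every prime. For Johnson and Grassmann graphs the answer is a closed formula. For Hamming graphs it is a short recursion on base-p digits, which also gives the Smith normal form of every integer shift of the Laplacian.

## 1. Introduction

Let $L$ be the Laplacian of a connected graph. Then $\operatorname{coker}L=\mathbb Z\oplus K$, where the finite group $K$ is the *sandpile* or *critical* group. For the Hamming graphs $H(n,q)$, the Johnson graphs $J(n,k)$ and the Grassmann graphs $J_q(n,k)$, the order of $K$ is classical. Its structure was known only in special cases.

### Previous results

* **Hamming graphs.** The $p$-part for $p\nmid q$ is due to Bai [Ba] for $q=2$ and to Jacobson, Niedermaier and Reiner [JNR] in general. Ducey, Gerhard and Watson [DGW] treated $H(2,q)$ at all primes.
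* **Hypercubes ($q=2$).** Chandler, Sin and Xiang [CSX] found the Smith form of the adjacency matrix. Gao, Marx-Kuo, McDonald and Yuen [GMMY] found the $n-1$ largest cyclic factors of the 2-part of $K$. A 2026 preprint of Amichis Luengo [AL] announces the whole 2-part. I know that preprint only through its citation in [A+], and I claim no priority for the hypercube.
* **Johnson graphs.** The case $k=2$ is in [B+]. For $n\ge 3k-1$, Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute [D+] reduced the problem to Smith forms of matrices whose size depends only on $k$. They evaluated these for $k\le3$.
* **Grassmann graphs.** Ducey and Sin [DS] settled $k=2$.

Theorems A and B below remove all restrictions on $n$, $k$, $q$ and $p$.

Fix a prime $p$. Let $O$ be the ring of $p$-adic integers and $v$ its valuation. Cokernels are taken over $O$ from now on.

### Johnson and Grassmann graphs

Let $q$ be $1$ or a prime power, and put $J_1(n,k)=J(n,k)$. By duality we may assume $1\le k\le n/2$. Write $[x]=1+q+\dots+q^{x-1}$, let ${n\brack s}$ be the Gaussian binomial coefficient, and let $\Phi_d$ be the cyclotomic polynomial. For $0\le s\le k$ put
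$$c_s={n\brack s}-2{n\brack s-1}+{n\brack s-2}.$$
This number may be negative. Let $C_s(d)$ be the number of multiples of $d$ in
$$\{s,\dots,k\}\cup\{n+1-k,\dots,n+1-s\}.$$

For $p\nmid q$, define a sequence $\sigma_s(1),\sigma_s(2),\dots$ as follows. Go through the $d\ge2$ with $p\mid\Phi_d(q)$ in increasing order.

* If $C_s(d)$ is odd, write down $C_s(d)$, repeated $v(\Phi_d(q))$ times.
* If $C_s(d)$ is even, write down $C_s(d)/2$, repeated $2v(\Phi_d(q))$ times.

**Theorem A.** *If $p\mid q$, the sandpile group of $J_q(n,k)$ has no $p$-torsion. Otherwise, for each $h\ge1$, the number of its invariant factors divisible by $p^h$ is*
$$-1+\sum_{s=0}^k c_s\,\sigma_s(h).$$

For example, take $J(8,4)$ and $p=2$. Then $c=(1,6,13,8,-14)$, and the five sequences are
$$(5,3,1,1,\dots),\quad(2,2,1,1,1,0,\dots),\quad(3,1,0,\dots),\quad(1,1,1,0,\dots),\quad(1,1,0,\dots).$$
So the 2-part is $(\mathbb Z/2)^{28}\oplus(\mathbb Z/4)^7\oplus(\mathbb Z/8)^8\oplus(\mathbb Z/32)^6$.

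### Hamming graphs

Now let $q\ge2$ be any integer, let $L$ be the Laplacian of $H(n,q)$, and let $\lambda\in\mathbb Z$. The sandpile group corresponds to $\lambda=0$, and the adjacency matrix to $\lambda=-n(q-1)$. Put $\delta_i=\lambda+qi$.

If $p\nmid q$, then $L$ is diagonalizable over $O$, and $\operatorname{coker}(L+\lambda)=\bigoplus_i(O/\delta_i)^{\binom ni(q-1)^i}$. If $p\mid q$ and $p\nmid\lambda$, the cokernel is zero. So assume that $p$ divides both $q$ and $\lambda$.

Write a positive integer $w$ as the sum of its nonzero base-$p$ terms:
$$w=Q_0+\dots+Q_s,\qquad Q_j=b_jp^{r_j},\quad 0<b_j<p,\quad r_0<\dots<r_s .$$
Put
$$\chi_w(z)=(1+z+\dots+z^{Q_s-1})\prod_{j<s}(1+z^{Q_j}).$$
This polynomial is palindromic of degree $w-1$ with constant term $1$. Hence there are unique integers $d_{m,a}$ with
$$(1+z)^m=\sum_{0\le a\le m/2}d_{m,a}\,z^a\chi_{m+1-2a}(z).\tag{1}$$

Put $\pi_Q(t)=v\big(\delta_t\cdots\delta_{t+Q-1}/(Q-1)!\big)$. We build a list of *bars* $(t,u;e)$, where $e$ is called the *weight*. At stage $0$ there is one bar, $(0,Q_0;\pi_{Q_0}(0))$. At stage $j=1,\dots,s$, put $Q=Q_j$ and $r=r_j$, and replace each bar $(t,u;e)$ by two:
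$$\begin{array}{lll}
(t,\,t+Q;\ \pi_Q(t)),&(u,\,u+Q;\ \pi_Q(u))&\text{if }e\le r,\\
(t,\,u+Q;\ \pi_Q(u)+e-r),&(u,\,t+Q;\ \pi_Q(t)-e+r)&\text{if }e>r.
\end{array}\tag{2}$$
Using the $2^s$ final bars, define
$$F(w,\lambda)=\bigoplus_{i=1}^{Q_s-1}(O/i)^{2^s}\ \oplus\bigoplus_{(t,u;e)}O/p^e .$$
If some $\delta_i$ is zero, give it a large variable valuation $\Omega$. A final weight that grows with $\Omega$ then stands for a summand $O$.

**Theorem B.** *If $p$ divides $q$ and $\lambda$, then, with $0^0=1$,*
$$\operatorname{coker}(L+\lambda)\cong\bigoplus_{m=0}^n\ \bigoplus_{0\le a\le m/2}F\big(m+1-2a,\ \lambda+q(n-m+a)\big)^{\binom nm(q-2)^{n-m}d_{m,a}} .$$

For example, the 3-part of the sandpile group of $H(3,3)$ is $(\mathbb Z/3)^3\oplus(\mathbb Z/9)^2\oplus(\mathbb Z/27)^4\oplus(\mathbb Z/81)^3$.

### The method

The hypercube case was suggested by an analogy with Cai and Choi's computation of the 2-torsion of real toric manifolds [CC]. There, as here, an eigenspace decomposition gives the answer at good primes and fails at the bad one. They pass to a triangular basis, divide cochains by the exact power of 2 they contain, and cancel cells in pairs. What remains is a smaller combinatorial differential, rescaled degree by degree. In their case it is doubled, so its Smith form is doubled.

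In §2.2 we iterate a comparable cancel-and-rescale step. A similar iteration appears in [CSX]. In §3.4 one such step leaves a small matrix rescaled degree by degree, which we then diagonalize. To reach suitable bases we use uniqueness properties of tilting modules.

## 2. Proof of Theorem A

The Laplacian eigenvalues are $\theta_j=[j][n+1-j]$ for $0\le j\le k$ [BCN, §§9.1, 9.3]. If $p\mid q$, the nonzero ones are prime to $p$, and the matrix-tree theorem gives the claim. Assume $p\nmid q$.

### 2.1. Reduction to bidiagonal matrices

A *system* consists of finite free $O$-modules $N_0,\dots,N_k$ with maps $U$ of degree $1$ and $E$ of degree $-1$, such that
$$EU-UE=[n-j]-[j]\quad\text{on }N_j\quad(j<k),\tag{3}$$
and such that all $U^{(i)}=U^i/[i]!$ and $E^{(i)}=E^i/[i]!$ are integral. Call the system *good* if, for $1\le j\le k$, both maps
$$\mathbf U_j=(U^{(i)})_i:\bigoplus_{i\ge1}N_{j-i}\to N_j,\qquad \mathbf E_j=(E^{(i)})_i:N_j\to\bigoplus_{i\ge1}N_{j-i}$$
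have rank modulo $p$ equal to $\operatorname{rk}N_{j-1}$. Rank conditions of this kind go back to Wilson [W].

**Lemma 1.** *Good systems with the same rank in each degree are isomorphic.*

*Proof.* Suppose $N$ and $N'$ have been identified in degrees below $j$. Inside $N_{j-1}\otimes\mathbb Q_p$ define the lattices
$$P=\sum_{i\ge1}\frac{U^{i-1}}{[i]!}N_{j-i},\qquad I=\Big\{x:\frac{E^{i-1}x}{[i]!}\in N_{j-i}\text{ for all }i\ge1\Big\}.$$
Over $\mathbb Q_p$, the maps $\mathbf U_j$ and $\mathbf E_j$ factor through $N_{j-1}\otimes\mathbb Q_p$. By goodness, their images are therefore direct summands of rank $\operatorname{rk}N_{j-1}$. So $U:P\to N_j$ is a split injection and $E:N_j\to I$ is a surjection. By (3), the composite $f=EU:P\to I$ is the same for $N$ and $N'$.

Write $N_j=P\oplus C$ with $E=(f,g)$, and $N'_j=P\oplus C'$ with $E=(f,g')$. The maps $g,g'$ induce surjections onto $\operatorname{coker}f$ from free modules of equal rank. Over a local ring, two such surjections differ by an isomorphism $\alpha:C\to C'$. Thus $g'\alpha-g=f\beta$ for some $\beta:C\to P$. The isomorphism $(x,c)\mapsto(x-\beta c,\alpha c)$ extends the identification to degree $j$. ∎

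Let $M_j$ be free on the $j$-subspaces of $\mathbb F_q^n$, or on the $j$-subsets of an $n$-set if $q=1$. Let $U,E$ be the up and down operators. Then (3) holds, and $U^{(i)},E^{(i)}$ are the inclusion maps between levels $i$ apart.

James's kernel intersection theorem states that over $\overline{\mathbb F}_p$, for $j\le n/2$, the kernel of $\mathbf E_j$ is the Specht module $S^{(n-j,j)}$, of dimension ${n\brack j}-{n\brack j-1}$. See [J1, Corollary 17.18] for $q=1$ and [J2, Chapter 13] for $q>1$. Since $\mathbf U_j$ is the transpose of $\mathbf E_j$, the system $M$ is good. The Laplacian of $J_q(n,k)$ is $\theta_k-UE$ on $M_k$.

For $0\le s\le k$, let $N^s$ have basis $e_{a,b}$ with $a,b\ge0$, in degree $s+a+b\le k$. With $i=s+b$, put
$$Ue_{a,b}=[a+1]e_{a+1,b},\qquad Ee_{a,b}=[b]e_{a,b-1}+q^i[n+1-2i-a]e_{a-1,b}.$$
Terms with a negative index are zero. Relation (3) follows from the identities
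$$q^i[a][n+1-2i-a]=\theta_{i+a}-\theta_i,\qquad \theta_{j+1}-\theta_j=[n-j]-[j].$$
The $U^{(r)}$ are clearly integral. So are the $E^{(r)}$, because
$$E^{(r)}e_{a,b}=\sum_t q^{t(i-r+t)}{n-2i-a+r\brack t}{b\brack r-t}e_{a-t,\,b-r+t}.$$
This formula follows by induction on $r$ from $[x+t][y+t]=q^t[x][y]+[t][x+y+t]$.

The image of $\mathbf U_j$ is spanned by the $e_{a,b}$ with $a\ge1$. For $a+b=a'+b'$ and $b\ge1$, the coefficient of $e_{a,0}$ in $E^{(b)}e_{a',b'}$ is $1$ if $a'=a$ and $0$ if $a'<a$. Hence $N^s$ is good.

We have $\operatorname{rk}N^s_j=\max(0,j-s+1)$, so $\sum_sc_s\operatorname{rk}N^s_j={n\brack j}$. Lemma 1 gives
$$M\oplus\bigoplus_{c_s<0}(N^s)^{\oplus(-c_s)}\cong\bigoplus_{c_s>0}(N^s)^{\oplus c_s}.\tag{4}$$
Put $m=k-s$. On $N^s_k$, the operator $\theta_k-UE$ is a bidiagonal matrix $B_s$. Up to sign, its diagonal and off-diagonal entries are respectively
$$[s+i][n+1-s-i]\quad(0\le i\le m),\qquad [i][m+1-i]\quad(1\le i\le m).\tag{5}$$

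### 2.2. Cancelling and rescaling

The *profile* of a finitely generated $O$-module $X$ is the sequence $(\dim p^{h-1}X/p^hX)_{h\ge1}$. Profiles are additive. By (4), it remains to prove that $\operatorname{coker}B_s$ has profile $\sigma_s$. The term $-1$ in Theorem A removes the free summand of the Laplacian cokernel.

We use two operations.

*Rescaling.* Multiplying an $r\times r$ matrix by an element of valuation $e$ prefixes $e$ copies of $r$ to the profile of its cokernel.

*Cancelling.* Consider a word in letters of two types, $\mathsf a$ and $\mathsf b$, each carrying a value in $O$. Discard the leading and trailing $\mathsf b$'s, and multiply the values within each maximal run of one type. Use the $\mathsf a$-runs as the diagonal and the $\mathsf b$-runs as the off-diagonal of a bidiagonal matrix. Deleting a letter of unit value does not change the cokernel of this matrix.

Indeed, the entries form a path, so multiplying one of them by a unit can be undone by rescaling rows and columns. If the letter is a whole run, pivot on it. This replaces its two neighbouring entries by their product, up to a unit. At an end of the path, it removes the one neighbouring entry.

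Now regard each factor $[x]$ in (5) as a letter. The two $\mathsf a$'s of the $i$th diagonal entry sit at position $i$. The two $\mathsf b$'s of the $i$th off-diagonal entry sit at position $i-\frac12$.

The set $\mathcal D=\{d\ge2:p\mid\Phi_d(q)\}$ consists of the numbers $op^j\ge2$, where $o$ is the order of $q$ modulo $p$. It is a chain under divisibility. Also $[x]=\prod_{1<d\mid x}\Phi_d(q)$ for $x>0$.

For $d\in\mathcal D$, let $W_d$ be the subword of letters $[x]$ with $d\mid x$, with the values
$$[x]\Big/\prod_{d'\in\mathcal D,\ d'<d}\Phi_{d'}(q).$$
The first $W_d$ arises from the original word by deleting units. Each later one arises from its predecessor $W_d$ by dividing all values by $\Phi_d(q)$ and deleting units.

Write $m=ld+m_0$ with $0\le m_0<d$. In $W_d$, the $\mathsf b$'s sit at the positions congruent to $m_0+\frac12$ and to $d-\frac12$ modulo $d$. The $\mathsf a$'s sit in two residue classes, counted with multiplicity. If $\kappa\in\{0,1,2\}$ is the number of $\mathsf a$'s in positions $0,\dots,m_0$, then
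$$W_d=(\mathsf a^\kappa\,\mathsf b\,\mathsf a^{2-\kappa}\,\mathsf b)^l\,\mathsf a^\kappa,\qquad C_s(d)=2l+\kappa.$$

If $\kappa=1$, all runs have length 1 and the matrix has size $C_s(d)$. If $\kappa$ is even, all retained runs have length 2 and the matrix has size $C_s(d)/2$. Dividing the values by $\Phi_d(q)$ therefore divides the whole matrix by $\Phi_d(q)$ in the first case, and by $\Phi_d(q)^2$ in the second. Rescaling produces exactly the terms of $\sigma_s$ attached to $d$. This proves Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Reduction to tensor powers

In this section $U^{(i)}=U^i/i!$. Let $\Gamma=\bigoplus_iO\,U^{(i)}$ be the divided power algebra, with $\deg U=1$. All $\Gamma$-modules, maps and extensions are graded. Write $X[a]$ for $X$ with degrees raised by $a$, write $\bar X=X/pX$, and let $D$ multiply each homogeneous element by its degree.

Let $V$ have basis $g,Ug$, with $\deg g=0$. The tensor powers of $V$ are $\Gamma$-modules, with $U$ acting as a derivation.

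Let $L_1$ be the Laplacian of the complete graph on $e_1,\dots,e_q$. The vectors $e_1$, $L_1e_1$ and $e_i-e_1$ for $2\le i<q$ form a basis. This basis identifies $L_1$ with $U+qD$ on $V\oplus O[1]^{q-2}$. Taking tensor powers identifies $L+\lambda$ with
$$\mathcal L=U+qD+\lambda\quad\text{on}\quad\bigoplus_m\big(V^{\otimes m}[n-m]\big)^{\binom nm(q-2)^{n-m}}.\tag{6}$$
A shift by $a$ replaces $\lambda$ by $\lambda+qa$. So Theorem B follows from two statements about the lattices $M(w)$ constructed below.

**Proposition 2.** *$V^{\otimes m}\cong\bigoplus_a M(m+1-2a)[a]^{\oplus d_{m,a}}$.*

**Proposition 3.** *The cokernel of $\mathcal L$ on $M(w)$ is $F(w,\lambda)$.*

### 3.2. The lattices M(w)

For $Q=bp^r$ and $0\le l<p^r$, Lucas's theorem shows that
$$\binom{Q+l}{l}\text{ and }\binom{Q-1}{l}\text{ are units.}\tag{7}$$

Put $w_j=Q_0+\dots+Q_j$, so that $w_j<p^{r_j+1}$. Let $S_0=\{0\}$ and $S_{j+1}=S_j\sqcup(S_j+Q_j)$. Define matrices $H_j$, with rows indexed by $S_j$ and columns by $S_j+Q_j$, by
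$$H_0=\big((Q_0-1)!\big),\qquad H_j=(Q_j-1)!\begin{pmatrix}I&Q_jH_{j-1}\\0&I\end{pmatrix}.$$
By (7) and induction, each nonzero entry $H_j(t,u)$ is a unit times $(u-t-1)!$. The corner entry $H_j(0,w_j)$ is nonzero.

Let $Q=Q_s$. For $t\in S_{s-1}$ and $u\in S_{s-1}+Q_{s-1}$, put $d=u-t$ and
$$c_{tu}=(-1)^dH_{s-1}(t,u)\frac{(Q-d)!}{(Q-1)!}.$$
Here $0<d<p^{r_s}$, and by (7) each $c_{tu}$ is zero or a unit. Put $c_{tu}=0$ for all other $t,u\in S_s$, and also when $s=0$.

Consider the $\mathbb Q_p[U]$-module with generators $g_t$ of degree $t$, for $t\in S_s$, and relations
$$U^{(Q)}g_t=\sum_uc_{tu}U^{(Q-d)}g_u .$$
It has basis $U^{(i)}g_t$ with $0\le i<Q$. Let $M(w)$ be the $O$-span of this basis. Its graded rank is $\chi_w$. For $l\ge0$,
$$\binom{Q+l}{l}U^{(Q+l)}g_t=\sum_uc_{tu}\binom{Q+l-d}{l}U^{(Q+l-d)}g_u.\tag{8}$$
Every $g_u$ occurring on the right is killed by $U^Q$, so a term vanishes unless $l<d<p^{r_s}$. Hence (7) shows that $M(w)$ is a $\Gamma$-module.

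Suppose $s\ge1$ and put $w'=w-Q_0$. We need two properties.

**(M1)** *There is an exact sequence $0\to M(w')[Q_0]\to M(w)\to M(w')\to0$.*

Let $H'_j$ be the matrices for $w'$. By induction, $H_j$ for $j\ge1$ consists of $H'_{j-1}$, its translate by $Q_0$, and the corner entry. The matrix $H_0$ has only its corner entry. So the $g_t$ whose index involves $Q_0$ generate a copy of $M(w')[Q_0]$, with quotient $M(w')$.

**(M2)** *$U^{(w-1)}g_0\ne0$ in $\bar M(w)$.*

Take $t=0$ and $l=w_{s-1}-1$ in (8). Only the term $u=w_{s-1}$ survives, and its coefficient is a unit by (7).

### 3.3. Proof of Proposition 2

Let $G$ be the group scheme $SL_2$ over $\mathbb F_p$, and $B$ its negative Borel subgroup. Let $T_w$ be the indecomposable tilting module of highest weight $w-1$. Place weight $w-1-2i$ in degree $i$, and let the $U^{(i)}$ act as the divided powers of the lowering operator.

Once a weight is assigned to degree 0, finite-dimensional graded $\bar\Gamma$-modules are the same as $B$-modules with weights of that parity. The shift $[1]$ is the twist by the character $-2$. We use the following standard facts [Do; Ja, II.4, II.5, II.E].

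* **(T1)** The module $\bar V^{\otimes m}$ is a direct sum of modules $T_{m+1-2a}[a]$. It has no self-extensions over $G$, and hence none over $B$. The ring $\operatorname{End}_G T_w$ is local. The module $T_w$ lives in degrees $0,\dots,w-1$. Its degree 0 part is a line on which $U^{(w-1)}$ is nonzero.
* **(T2)** For $b\le p$, the module $T_b$ has a basis $U^{(i)}g$ with $0\le i<b$. For $0<a<p$, the module $T_{p+a}$ is free over $\mathbb F_p[U]/(U^p)$ on generators of degrees $0$ and $a$. Donkin's formula gives $T_{px+a}\cong T_{p+a}\otimes T_x^{\rm Fr}$ for $x\ge1$ and $0\le a<p$, where Fr is the Frobenius twist.
* **(T3)** For a $G$-module $X$, there is a natural isomorphism $H^1(B,X\otimes(-2))\cong X^G$. This follows from the induction spectral sequence and the tensor identity, since $\mathcal O_{\mathbb P^1}(-2)$ has one-dimensional $H^1$ and no other cohomology.

Put $\Psi X=T_p\otimes X^{\rm Fr}$. The functor $\Psi^e$ is induction from the subalgebra $\bar\Gamma_e\cong\bar\Gamma$ spanned by the $U^{(ip^e)}$. The algebra $\bar\Gamma$ is free over $\bar\Gamma_e$ on the $U^{(l)}$ with $l<p^e$.

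**Step 1: $\bar M(w)\cong T_w$.** We use induction on $s$. If $s=0$, then $T_w=\Psi^{r_0}T_{b_0}$ has basis $U^{(i)}g$ with $i<w$, as required.

Let $s\ge1$. Put $e=r_0+1$ and write $w'=p^ex$. By (T2),
$$T_{w'}=\Psi^eT_x,\qquad T_w=\Psi^{e-1}(T_{p+b_0}\otimes T_x^{\rm Fr}).$$
The generator of degree $b_0$ in $T_{p+b_0}$ is killed by $U^{(i)}$ for $i\ge p$, for degree reasons. It therefore generates a copy of $T_p[b_0]$, with quotient $T_p$. So $T_w$ represents a class in
$$\mathcal E=\operatorname{Ext}^1_{\bar\Gamma}(T_{w'},T_{w'}[Q_0]).$$
By (M1) and induction, so does $\bar M(w)$.

We compute $\mathcal E$ by adjunction. Over $\bar\Gamma_e$, the module $T_{w'}[Q_0]$ is the direct sum of the $T_x^{{\rm Fr}^e}[l+Q_0]$ for $0\le l<p^e$. Only a shift divisible by $p^e$ can contribute, and there is exactly one, namely $l+Q_0=p^e$. With (T3) this gives
$$\mathcal E\cong\operatorname{Ext}^1_{\bar\Gamma}(T_x,T_x[1])\cong\operatorname{End}_G(T_x),$$
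compatibly with precomposition. Thus there is a class $\xi$ such that every class in $\mathcal E$ is the pullback of $\xi$ along $\Psi^e\phi$, for some $\phi\in\operatorname{End}_G(T_x)$.

Suppose $\phi$ is not invertible. Then it is nilpotent, so $\Psi^e\phi$ kills the degree 0 generator $g$ of $T_{w'}$. The degree 0 part of the pullback is then spanned by $(0,g)$. This vector is killed by $U^{(w-1)}$, because $w-1\ge w'$.

By (T1) and (M2), this happens for neither $T_w$ nor $\bar M(w)$. Both are therefore pullbacks of $\xi$ along automorphisms, and so they are isomorphic.

**Step 2: lifting.** Let $X=V^{\otimes m}$, and let $Y$ be the right side of Proposition 2. By Step 1, (T1) and the uniqueness in (1), the $d_{m,a}$ are nonnegative and $\bar X\cong\bar Y$. Since $X$ is $O$-free,
$$\operatorname{Ext}^1_\Gamma(X,\bar Y)=\operatorname{Ext}^1_{\bar\Gamma}(\bar X,\bar Y)=0.$$
The map $X\to\bar Y$ therefore lifts successively to each $Y/p^jY$, and so to $Y$. The lift is an isomorphism by Nakayama's lemma. ∎

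### 3.4. Proof of Proposition 3: cancellation

Until the end of §3.5, assume $\delta_i\ne0$ for all $i\ge0$. Put $\Pi(t,u)=\delta_t\cdots\delta_{u-1}$. For a matrix $A$ indexed by nonnegative integers, and for $\tau\ge0$, define its rescaling by
$$A^{\langle\tau\rangle}(t,u)=A(t,u)\,\frac{\Pi(0,t+\tau)}{\Pi(0,u+\tau)}.$$
Rescaling respects products and inverses.

**Lemma 4.** *With $Q=Q_s$, the cokernel of $\mathcal L$ on $M(w)$ is*
$$\bigoplus_{i=1}^{Q-1}(O/i)^{2^s}\ \oplus\ \operatorname{coker}\big((H_s^{\langle0\rangle})^{-1}\big).$$

*Proof.* Put
$$\beta_i(x)=\frac{x(x-q)\cdots(x-(i-1)q)}{i!},\qquad\Lambda_l=\sum_{i<l}O\beta_i.$$
We have $\beta_i(x+y)=\sum_j\beta_j(x)\beta_{i-j}(y)$. For $y\in pO$ we also have $\beta_i(y)\in O$, because $p^i/i!\in O$. So $\Lambda_l$ is invariant under translation by $pO$.

Identify $M(w)$ with $\bigoplus_t\Lambda_Qg_t$ by sending $U^{(i)}g_t$ to $\beta_i(x-\delta_t)g_t$. Since
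$$x\beta_i(x-\delta_t)=(i+1)\beta_{i+1}(x-\delta_t)+\delta_{t+i}\beta_i(x-\delta_t),$$
the operator $\mathcal L$ acts on $\Lambda_{Q-1}g_t$ as multiplication by $x$. Now $x\beta_{i-1}(x-q)=i\beta_i(x)$. So the image of $\Lambda_{Q-1}g_t$ is spanned by
$$i\,\beta_i(x)g_t\qquad(1\le i<Q).\tag{9}$$

The remaining generators of the image of $\mathcal L$ are
$$\mathcal LU^{(Q-1)}g_t=\big(x\beta_{Q-1}(x-\delta_t)-Q\beta_Q(x-\delta_t)\big)g_t+Q\sum_uc_{tu}\beta_{Q-d}(x-\delta_u)g_u .$$
For $1\le i<Q$, every coefficient of $\beta_i(x)$ in this expression is divisible by $i$. For the first term this holds because it lies in $x\Lambda_Q$. For the other terms it holds because $v(i)\le v(Q)$.

Modulo (9) we may therefore set $x=0$. Since $\beta_i(-\delta_t)=(-1)^i\Pi(t,t+i)/i!$, the result is
$$\frac{(-1)^{Q+1}}{(Q-1)!}\Big(\Pi(t,t+Q)g_t-Q\sum_uH_{s-1}(t,u)\,\Pi(u,t+Q)g_u\Big),$$
where the sum runs over the $u$ with $c_{tu}\ne0$. Up to sign, this is row $t+Q$ of $(H_s^{-1})^{\langle0\rangle}$. ∎

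### 3.5. Proof of Proposition 3: diagonalization

We first show that the test "$e>r$" in (2) is unaffected by translation by multiples of $p^r$.

**Lemma 5.** *Let $(t,u;e)$ be a bar of stage $j-1$, and let $r=r_j$. For a multiple $\tau\ge0$ of $p^r$, put*
$$e_\tau=e+v(\Pi(t+\tau,u+\tau))-v(\Pi(t,u)).$$
*Then $e_\tau>r$ if and only if $e>r$.*

*Proof.* Let $\nu=v(q)$. If $v(\lambda)<\nu$, all $\delta_i$ have the same valuation, and $e_\tau=e$.

Otherwise $c=\lambda/q$ lies in $O$. Put $\mu(t,u)=\max_{t\le i<u}v(c+i)$. We claim that every bar of stage $j$ satisfies
$$1\le e-\max\big(r_j,\mu(t,u)\big)\le\nu w_j.\tag{10}$$

Put $Q=Q_j$ and $r=r_j$. Among $Q$ consecutive terms $c+i$, exactly $Q/p^l$ are divisible by $p^l$ for each $l\le r$, and at most one is divisible by $p^{r+1}$. Hence
$$\pi_Q(t)=\nu Q+\mu(t,t+Q),\qquad\mu(t,t+Q)\ge r.$$
This proves (10) at stage 0 and for the bars in the first line of (2).

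For the second line, let $(t,u;e)$ be the parent bar, so $e>r$. Put $\epsilon=\max(0,\mu-r)$. The interval $[t,u+Q)$ has length at most $w_j<p^{r+1}$, so it contains at most one $i$ with $v(c+i)>r$. Thus $\epsilon$ is additive on its subintervals.

Put $h=e-r-\epsilon(t,u)$. The inequality $e>r$ and (10) for the parent give $1\le h\le\nu w_{j-1}$. The two new weights are
$$\nu Q+h+r+\epsilon(t,u+Q)\qquad\text{and}\qquad\nu Q-h+r+\epsilon(u,t+Q).$$
The middle quantity in (10) is therefore $\nu Q\pm h$. It lies between $1$ and $\nu w_j$, because $w_{j-1}<Q$. This proves (10).

Return to the bar in the statement. It has $u-t<p^r$. If $v(c+i)<r$ throughout $[t,u)$, then $e_\tau=e$. Otherwise exactly one $i\in[t,u)$ has $v(c+i)\ge r$. Then (10) gives
$$e_\tau=\big(e-v(c+i)\big)+v(c+i+\tau)>r$$
for every such $\tau$, including $\tau=0$. ∎

Let $A$ be a matrix with the same index set for rows and columns. Call it *$r$-admissible* if $A^{\langle\tau\rangle}$ has entries in $O$ and is invertible over $O$ for all multiples $\tau\ge0$ of $p^r$. This property is preserved by products, inverses, increasing $r$, and translating the indices by a nonnegative multiple of $p^r$.

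**Lemma 6.** *For each $j$ there are $r_j$-admissible matrices $X,Y$ such that $N=XH_jY$ is a monomial matrix with the following property. Its nonzero entries sit at the positions $(t,u)$ of the bars $(t,u;e)$ of stage $j$, and $v(N^{\langle0\rangle}(t,u))=-e$.*

*Proof.* For $j=0$ take $X=Y=1$. Suppose $X,Y,N$ are given for $j-1$, and put $Q=Q_j$ and $r=r_j$.

The matrix $Z=\operatorname{diag}(X,Y^{-1})$, indexed by $S_j$, is $r$-admissible. Multiply $H_j$ on the left by $Z$, and on the right by the translate of $Z^{-1}$ by $Q$. This gives
$$(Q-1)!\begin{pmatrix}I&QN\\0&I\end{pmatrix}.$$
This matrix splits into blocks, one for each bar $(t,u;e)$ of stage $j-1$. The block has rows $t,u$ and columns $t+Q,u+Q$, and equals
$$(Q-1)!\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad y=QN(t,u).$$
Note that $v\big(y/\Pi(t+\tau,u+\tau)\big)=r-e_\tau$.

Suppose $e\le r$. By Lemma 5, the matrix $\begin{pmatrix}1&-y\\0&1\end{pmatrix}$ on the indices $t,u$ is $r$-admissible. Left multiplication by it turns the block into $(Q-1)!\,I$. The resulting weights are $\pi_Q(t)$ and $\pi_Q(u)$.

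Suppose $e>r$. By Lemma 5, the matrix $\begin{pmatrix}1&0\\-1/y&1\end{pmatrix}$ is $r$-admissible, both on $t,u$ and on $t+Q,u+Q$. Multiplying by it on both sides turns the block into
$$(Q-1)!\begin{pmatrix}0&y\\-1/y&0\end{pmatrix}.$$
The weight at $(t,u+Q)$ is
$$v\!\left(\frac{\Pi(t,u+Q)}{(Q-1)!\,y}\right)=\pi_Q(u)+e-r,$$
and the weight at $(u,t+Q)$ is
$$v\!\left(\frac{y\,\Pi(u,t+Q)}{(Q-1)!}\right)=\pi_Q(t)-e+r.$$
In both cases we obtain the bars of (2). ∎

Lemma 6 with $j=s$ shows that $(H_s^{\langle0\rangle})^{-1}$ is equivalent over $O$ to the diagonal matrix with entries $p^e$, one for each final bar. With Lemma 4, this proves Proposition 3 when no $\delta_i$ vanishes.

### 3.6. The singular case

Suppose $\delta_{i_0}=0$ for some $i_0\ge0$. Replace $\lambda$ by $\lambda+p^\Omega$ with $\Omega$ large. Then every $\delta_i$ with $i\ge0$ becomes nonzero, $v(\delta_{i_0})$ becomes $\Omega$, and the other $v(\delta_i)$ with $i<w$ are unchanged. The cokernel modulo $p^\Omega$ is also unchanged.

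For large $\Omega$ the comparisons in (2) stabilize, so each final weight is an affine function of $\Omega$. The constant weights are therefore exponents of finite summands of the original cokernel, and the growing weights correspond to its free summands. This completes the proof of Proposition 3 and of Theorem B. ∎
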